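\documentclass[twocolumn,aps,prl,amssymb,amstext]{revtex4}
\usepackage{amssymb,amstext,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}

\begin{document}

\title{Kinetic transition states with frequencies of both signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A saddle-center equilibrium whose frequencies are all negative creates a bottleneck with a momentum as its reaction coordinate. Such \emph{kinetic transition states} are known for a rotating triatomic molecule with frozen bonds. Releasing the bonds adds positive frequencies and removes the bottleneck from the energy surface. We prove that it persists in the dynamics. For $m$ positive frequencies of order $1/\eps$, with arbitrary resonances, we obtain a reaction threshold and a formula for the rate. Both are accurate to $\exp(-c\eps^{-1/m})$ for times up to $\exp(c\eps^{-1/m})$. An explicit example shows that the exponent of this lifetime is optimal. The results apply to a triatomic molecule with all its rotational and vibrational degrees of freedom.
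\end{abstract}

\maketitle

\emph{Introduction.--}
A reaction is slow when trajectories must squeeze through a narrow part of phase space. \emph{Transition state theory} obtains the rate from the flux across a dividing surface placed there \cite{Wigner38}. A surface free of recrossings is spanned by an unstable periodic orbit for two degrees of freedom \cite{PollakPechukas78}, and by a \emph{normally hyperbolic invariant manifold} (NHIM) in general \cite{Toller85,MacKay90,Wiggins01,Uzer02}. These constructions start from a saddle-center equilibrium with positive frequencies.

\c{C}ift\c{c}i and Waalkens \cite{CW13} discovered that there is also a bottleneck if all frequencies are negative. It controls the sign of a momentum, and it closes \emph{above} the energy of the saddle. Their example is a rotating triatomic molecule with two frozen lengths. They noted that the full molecule has frequencies of both signs, for which the NHIM is not compact and the energy surface has no bottleneck, and they left this case open. MacKay and Strub \cite{MS14,MS15} made the same topological observation and studied how critical points of higher index change the topology of a transition state. We know of no threshold or rate formula for kinetic transitions in the mixed case.

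In this paper we first show that the bottleneck of \cite{CW13} cannot occur at a noncollinear relative equilibrium with more than one internal coordinate. We then prove that it survives the addition of any number of stiff modes as a feature of the dynamics. Theorem~1 gives its threshold and rate, and Theorem~2 shows that the lifetime in Theorem~1 is optimal.

The use of adiabatic invariants in rate theory is old \cite{Marcus66}. It is also known that stiff modes exchange energy very slowly with the rest of a system \cite{BGG,GHL13}. In particular, Bambusi \emph{et al.} \cite{BGPP13} proved this for times $\exp(c\eps^{-1/m})$ without nonresonance conditions. Such estimates control the energy of the slow motion up to a power of $\eps$. By themselves they give neither an exponentially sharp threshold nor a rate.

%%%%%%%%%%%%%%%%%%%%%%
\emph{The frozen case.--}
Near a kinetic saddle there are canonical coordinates $y=(q_0,p_0,z)$, with $z=(q_k,p_k)_{k=1}^n$, in which
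\begin{equation}\label{eq:h}
h=E_0+\frac{\lambda}{2}(p_0^2-q_0^2)+\sum_{k=1}^n\frac{\omega_k}{2}(p_k^2+q_k^2)+O(|y|^3)
\end{equation}
and $\lambda>0>\omega_k$. On the surface $p_0=0$ the function $h$ has a local maximum $E_0$. Near the saddle, $p_0$ therefore cannot change sign at energies above $E_0$.

Consider a molecule with $n$ internal coordinates $q$ and body angular momentum $\mathbf J$ of magnitude $J>0$. Away from collinear shapes its Hamiltonian is the sum of a positive definite quadratic form in $n$ shifted momenta and
\[
V_{\rm eff}(q,\mathbf J)=V_0(q)+\tfrac12\,\mathbf J\cdot \mathrm M^{-1}(q)\,\mathbf J ,
\]
where $V_0$ is the potential and $\mathrm M$ the inertia tensor \cite{LR97}. An equilibrium has the Morse index of $V_{\rm eff}$, which is at most $n+2$ because $\mathbf J$ lies on a sphere. A saddle-center with $n_-$ negative frequencies has index $2n_-+1$. Hence
\begin{equation}\label{eq:index}
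n_-\le (n+1)/2 ,
\end{equation}
and all $n$ frequencies can be negative only if $n=1$.

Conversely, let $n=1$ and take a nondegenerate maximum of $V_{\rm eff}$. The Hessian of the Hamiltonian has index three and negative determinant. The determinant forces one real and one imaginary pair of eigenvalues, and the index then forces $\omega_1<0$. So for $n=1$ the kinetic saddles are exactly these maxima, whatever the strength of the Coriolis coupling.

%%%%%%%%%%%%%%%%%%%%%%
\emph{Kinetic transition states with mixed signs.--}
Let $h$ be a proper real analytic function on a real analytic symplectic manifold $\mathcal M$, with an equilibrium of the form \eqref{eq:h}. We couple it to $m\ge1$ stiff modes $x=(\xi,\eta)\in\R^{2m}$,
\begin{equation}\label{eq:H}
H=h(y)+\Omega\cdot A+\eps R(y,x),
\end{equation}
where $A_j=(\xi_j^2+\eta_j^2)/2$ and $\{\xi_j,\eta_j\}=1/\eps$. The new frequencies $\Omega_j/\eps$ are positive.

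Fix $b\ge2$. We assume that $1\le\Omega_j\le b$, and that $R$ is real analytic and uniformly bounded on a fixed complex neighborhood of
\[
\mathcal D=\{|h-E_0|\le3b\}\times\{|x|^2\le6b\}.
\]
Both $\Omega$ and $R$ may depend on $\eps$. Initial conditions are taken in $\mathcal D_0=\{|h-E_0|\le b,\ \Omega\cdot A\le b\}$. Throughout, $\eps$ is sufficiently small. Until Theorem~2, positive constants $C$ and $c$ are uniform in $\eps$, $\Omega$ and $R$ subject to these bounds. We write
\[
\delta=\eps^{1/m},\qquad \beta=\ue^{-c/\delta},
\]
with $c$ fixed by the following lemma.

\emph{Lemma.} There is a vector $\nu=\Omega+O(\delta)$ for which $N=\nu\cdot A$ has a periodic flow, and a canonical transformation, moving $x$ by $O(\delta)$ and $y$ by $O(\eps\delta)$, after which
\begin{equation}\label{eq:K}
H=K+r,\quad K=h+\Omega\cdot A+\eps Z,\quad \{Z,N\}=0 .
\end{equation}
On a fixed complex neighborhood of $\mathcal D$, the remainder $r$ and its Hamiltonian vector field are $O(\beta^4)$, and $Z=\langle R\rangle+O(\delta)$. Here $\langle\cdot\rangle$ is the average over the flow of $N$.

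Up to a factor, $N$ is what spectroscopists call a \emph{polyad number} \cite{Kellman90}. From now on we use the new coordinates.

We define reactions without reference to a dividing surface. Put $\lambda_*=\min(\lambda,|\omega_1|,\dots,|\omega_n|)$. Fix a ball $\mathcal B=\{|y|\le d_1\}$ on which $|h-E_0|\le1$ and the Hessian of $h$ is within $\lambda_*/4$ of its value at $0$. For $d\ll d_1$, a \emph{transition} is a trajectory segment with $y\in\mathcal B$ that runs from $p_0=d$ to $p_0=-d$ and has $|p_0|<d$ in between.

\emph{Theorem 1.} Fix sufficiently small $d,S_0>0$, independent of $\eps$. There are a function $E_c(S)=E_0+S+O(\delta)$ and a symplectic manifold $\mathcal C$ of codimension two, a local center manifold of $K$, such that the flow of $H$ has the following properties.

(i) A trajectory that starts in $\mathcal D_0$ with $H>E_c(N)+\beta$ makes no transition during $|t|\le1/\beta$.

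(ii) For every $S\in[0,S_0]$ there is a transition along which $|N-S|\le\beta$ and $|H-E_c(S)|\le\beta$.

(iii) Let $f(E,S)\ge0$ be a $C^1$ function that vanishes unless $|E-E_0-S|\le d^2$ and $S\le S_0$. Put $F(E,S)=\int_{-\infty}^Ef(E',S)\,\ud E'$. Let $n_t$ be the number of transitions that a trajectory begins during $[0,t]$. Then for $0<t\le1/\beta$,
\begin{equation}\label{eq:rate}
\Big|\frac1t\int_{\mathcal D} n_t\,f(H,N)-\int_{\mathcal C}F(H,N)\Big|\le\beta\,\|f\|_{C^1},
\end{equation}
where each integral uses the Liouville measure of its domain.

Thus the bottleneck has moved from the energy surfaces to the joint level sets of $H$ and $N$. By \eqref{eq:rate}, the flux at energy $E$ is the volume of the part of $\mathcal C$ \emph{above} that energy, resolved with respect to $N$. For example, if $h$ is quadratic near the saddle and $R=0$, then $\mathcal C=\{q_0=p_0=0\}$ and the second integral is
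\[
\frac{(2\pi)^{n+m}\eps^m}{n!\prod_k|\omega_k|}\int f(E,\nu\cdot A)\,(E_0+\Omega\cdot A-E)_+^n\,\ud A\,\ud E .
\]
This term scales like $\eps^m$, whereas the error is exponentially small.

%%%%%%%%%%%%%%%%%%%%%%
\emph{The polyad number.--}
The Lemma combines averaging over one fast phase \cite{Neishtadt84} with periodic approximation of the frequencies \cite{Lochak92}, in the manner of \cite{BGPP13}. We include a proof because we need the correction in \eqref{eq:K} to be of order $\eps$ rather than $\delta$.

By Dirichlet's theorem there are integers $1\le\ell\le\delta^{1-m}$ and $k_j$ with $|\ell\Omega_j/\Omega_1-k_j|\le\delta$. Put $\nu_j=\Omega_1k_j/\ell$. The flow $\varphi^t_N$ has period $\tau=2\pi\eps\ell/\Omega_1\le2\pi\delta$. The function $h_1=h+(\Omega-\nu)\cdot A$ commutes with $N$, and its vector field is $O(\delta/\tau)$.

We use supremum norms on complex neighborhoods of $\mathcal D$ that are invariant under $\varphi_N^t$. If the width is reduced by $\Delta$, Cauchy's estimate bounds the vector field of a function $\eps G$ by $C\|G\|/\Delta$. Its $y$ component has an extra factor $\eps$.

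Suppose that the Hamiltonian is $N+h_1+\eps Z_i+\eps R_i$ with $\{Z_i,N\}=0$, starting from $Z_0=0$ and $R_0=R$. The function
\[
\chi=\frac\eps\tau\int_0^\tau t\,(R_i-\langle R_i\rangle)\circ\varphi_N^t\,\ud t
\]
satisfies $\{\chi,N\}=\eps(R_i-\langle R_i\rangle)$ and $\|\chi\|\le\eps\tau\|R_i\|$. Its time-one map produces $Z_{i+1}=Z_i+\langle R_i\rangle$ and
\begin{gather*}
\eps R_{i+1}=\int_0^1\{Y_t,\chi\}\circ\varphi_\chi^t\,\ud t,\\
Y_t=h_1+\eps Z_i+\eps tR_i+\eps(1-t)\langle R_i\rangle .
\end{gather*}

In the first step we give up a fixed fraction of the width. Then $\|R_1\|\le C\delta$, and the vector field of $\eps Z_1$ is bounded. In each later step we give up $2\Delta$, where $\Delta=B\delta$ with a large constant $B$.

Assume inductively that $\|R_j\|\le2^{1-j}\|R_1\|$ for $1\le j\le i$. Then $\|Z_i-Z_1\|\le C\delta$, so the vector field of $Y_t$ is at most $C(\delta/\tau+1+1/B)=O(\delta/\tau)$. That of $\chi$ is at most $C2^{-i}\delta/B\le\Delta$, so its time-one map is defined. Consequently
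\[
\|R_{i+1}\|\le C\,\frac{\delta}{\tau}\,\frac{\tau\|R_i\|}{\Delta}=\frac CB\|R_i\|\le\frac12\|R_i\| .
\]
A number of steps proportional to $1/\delta$ leaves a fixed width. The displacements are bounded by a geometric series with sum $O(\delta)$ in $x$ and $O(\eps\delta)$ in $y$. This proves the Lemma.

Since $\dot N=\{N,r\}$ and $H-N=h+O(\delta)$, a trajectory starting in $\mathcal D_0$ remains in $\mathcal D$ for $|t|\le1/\beta$, with
\begin{equation}\label{eq:drift}
N(t)-N(0)=O(\beta^3),\qquad h(t)-h(0)=O(\delta).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%
\emph{The threshold.--}
For each $x$, the implicit function theorem gives a critical point $y^*(x)=O(\eps)$ of $K(\cdot,x)$. Define
\begin{equation}\label{eq:Ec}
\kappa(x)=K(y^*(x),x),\qquad E_c(S)=\max_{N(x)=S}\kappa(x).
\end{equation}
Then $\kappa=E_0+N+O(\delta)$, and $\nabla\kappa=\nabla_xK$ is bounded. Rescaling $x$ radially gives
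\begin{equation}\label{eq:holder}
|E_c(S)-E_c(S')|\le C|S-S'|^{1/2}.
\end{equation}

On the section $p_0=p_0^*(x)$ of $\mathcal B$, the function $K(\cdot,x)$ is strictly concave, so its maximum there is $\kappa(x)$. Every transition meets the hypersurface $p_0=p_0^*(x)$, and at that moment $H\le E_c(N)+O(\beta^4)$. By \eqref{eq:drift} and \eqref{eq:holder}, the initial condition then satisfies $H\le E_c(N)+O(\beta^{3/2})$. This proves (i).

Equation \eqref{eq:Ec} also shows what has become of the positive frequencies. Let $x^*$ be a maximizer with $S>0$. At $(y^*(x^*),x^*)$ the differential $\ud K$ is a multiple of $\ud N$. So this point is an equilibrium of $K$ after reduction by the flow of $N$. In the coordinates $(y-y^*(x),x)$ the reduced Hessian splits into the $y$ block and the Hessian of $\kappa$. If the reduced maximum is nondegenerate, there is exactly one positive direction. The reduced equilibrium is then a kinetic saddle with $n+m-1$ frequencies, all of them negative.

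%%%%%%%%%%%%%%%%%%%%%%
\emph{Separatrices.--}
We need invariant manifolds whose size does not shrink with $\eps$. Put
\[
u=p_0+q_0,\quad v=p_0-q_0,\quad w=(z,X),\quad X=\sqrt\eps\,x .
\]
The symplectic form $\sigma$ is $\frac12\ud u\wedge\ud v$ plus the standard form in $w$.

Since all $\nu_j>0$, invariance under the flow of $N$ implies $\nabla_xZ(y,0)=0$. Hence $(y^*(0),0)$ is an equilibrium of $K$. Let $Q(x)$ be the quadratic part of $Z(0,x)$. The linear flow of $\Omega\cdot A+\eps Q$ preserves the positive definite form $N$, which we use to define the norm of $X$. The equations of motion of $K$ therefore read
\begin{equation}\label{eq:ode}
\dot u=\lambda u+g_1,\quad \dot v=-\lambda v+g_2,\quad \dot w=Lw+g_3,
\end{equation}
where $\ue^{tL}$ is an isometry, although $L$ is of order $1/\eps$.

By the choice of $\mathcal B$, we have $h-E_0\le\lambda p_0^2-\lambda_*|y|^2/4$ there. So for some $C_1$ independent of $d$, and $y\in\mathcal B$,
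\begin{equation}\label{eq:slab}
|p_0|\le d,\quad h\ge E_0-3d^2\quad\Longrightarrow\quad|y|<C_1d .
\end{equation}
We work in $\mathcal U=\{|y|<C_1d,\ N<2S_0\}$, with $S_0\le b/2$. Outside $\mathcal U$ we modify $g$ by cutoff functions of $y$ and of $N$, supported in $|y|\le2C_1d$ and $N\le3S_0$.

There are three contributions to $g$. The nonlinear part of the vector field of $h$ is cut off in $y$ only, and has Lipschitz constant $O(d)$. The other two are cut off in both $y$ and $N$. One comes from $\eps\nabla_yZ$, and its Lipschitz constant in $(y,X)$ is $O(\sqrt\eps)$ for fixed $d$ and $S_0$. The other comes from $\sqrt\eps\,(\nabla_xZ-\nabla Q)$. Since $|\nabla_xZ-\nabla Q|\le C\|Z\||x|(|x|+|y|)$, with the corresponding bounds on derivatives, we get in total
\begin{equation}\label{eq:lip}
\operatorname{Lip}g\le C\big(d+\|Z\|\sqrt{S_0}\,\big)+O(\sqrt\eps).
\end{equation}

We apply the Hadamard--Perron theorem (\cite{KH95}, Theorem 6.2.8) to the time-one map of \eqref{eq:ode} and to its inverse. It gives the following for any small $\gamma>0$, provided that $\operatorname{Lip}g$ is below a bound depending only on $\gamma$ and $\lambda$. The points whose distance from the equilibrium is $O(\ue^{\lambda|t|/2})$ as $t\to+\infty$ form a $C^1$ graph $u=G^s(v,w)$ of slope at most $\gamma$. For $t\to-\infty$ they form such a graph $v=G^u(u,w)$.

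By this characterization both graphs are invariant under the modified flow and under the flow of $N$. Define
\[
U=u-G^s(v,w),\qquad V=v-G^u(u,w),
\]
and $\mathcal C=\{U=V=0\}\cap\mathcal U$. Then $(U,V,w)$ are $C^1$ coordinates. The manifold $\mathcal C$ is a graph over $w$ of slope $O(\gamma)$, and hence symplectic. We choose $\gamma$ first, then $d$ and $S_0$, and finally $\eps$.

Along \eqref{eq:ode} we have $\dot U=0$ where $U=0$. Subtract this identity from the expression for $\dot U$ at a point with the same $(v,w)$, as in \cite{MS14}. The large term $Lw$ cancels, leaving $|\dot U-\lambda U|\le C\operatorname{Lip}g\,|U|$. The same works for $V$. Along the flow of $H$ in $\mathcal U$ we therefore have
\begin{equation}\label{eq:UV}
\begin{split}
|\dot U-\lambda U|&\le\tfrac12\lambda|U|+C\beta^4,\\
|\dot V+\lambda V|&\le\tfrac12\lambda|V|+C\beta^4 .
\end{split}
\end{equation}
In $\mathcal U$ the differences $U-u$ and $V-v$ are $O(\gamma d)$, and $\dot p_0=\lambda q_0+O(d^2)$. As $q_0=u-p_0=p_0-v$, the flows of both $H$ and $K$ satisfy
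\begin{equation}\label{eq:pdot}
|\dot p_0-\lambda(U-p_0)|,\ \ |\dot p_0-\lambda(p_0-V)|\ \le\ \tfrac12\lambda d .
\end{equation}

Take a point with $y\in\mathcal B$, $|p_0|\le d$, $|h-E_0|\le2d^2$ and $N\le S_0+\beta$. By \eqref{eq:drift} and \eqref{eq:slab}, for $|t|\le1/\beta$ its trajectory stays in $\mathcal U$ until it leaves the slab $|p_0|\le d$ through a face $p_0=\pm d$. If $|U|>\beta^3$, then by \eqref{eq:UV} $U$ keeps its sign and $|U|$ grows exponentially. The trajectory thus leaves within a time $O(|\log\beta|)$.

By \eqref{eq:pdot}, $\dot p_0<0$ on the upper face where $U\le0$, and $\dot p_0>0$ on the lower face where $U\ge0$. This determines the exit face. Using $V$ in backward time as well, we find
\begin{equation}\label{eq:fate}
\begin{array}{lcl}
U<-\beta^3&\Longrightarrow&\text{exit through }p_0=-d,\\
U>\beta^3&\Longrightarrow&\text{exit through }p_0=d,\\
V>\beta^3&\Longrightarrow&\text{entry through }p_0=d .
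\end{array}
\end{equation}

Now let $x^*$ be a maximizer in \eqref{eq:Ec} for $S\le S_0$. The $K$-orbit of $(y^*(x^*),x^*)$ lies in an orbit of $N$, so this point belongs to $\mathcal C$. Move it at fixed $w$ to $-U=V=2\beta^3$. There $N=S$ and $H=E_c(S)+O(\beta^3)$. By \eqref{eq:fate} the new point lies on a transition, and \eqref{eq:drift} gives (ii).

For the flow of $K$ the terms $C\beta^4$ in \eqref{eq:UV} are absent. A trajectory entering through $p_0=d$ has $V>0$ by \eqref{eq:pdot}, and $|U|/V$ increases unless $U=0$. It crosses $U+V=0$ exactly once if it makes a transition, and not at all otherwise. So $U+V=0$ is a dividing surface for $K$ without local recrossings.

%%%%%%%%%%%%%%%%%%%%%%
\emph{The rate.--}
Put $\Lambda=\sigma^{n+m}/(n+m)!$. The flux of Liouville volume under a Hamiltonian $G$ is given by the form $\ud G\wedge\Lambda$. This form vanishes on any hypersurface tangent to the flow of $G$.

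Let $\Gamma$ be the face $p_0=d$, and let $\Gamma_{\rm tr}\subset\Gamma$ be the set of starting points of transitions. By Liouville's theorem,
\[
\int_{\mathcal D}n_tf(H,N)=\int_0^t\!\ud t'\!\int_{\Gamma_{\rm tr}}\!f(H,N\circ\varphi_H^{-t'})\,|\ud H\wedge\Lambda| .
\]
Only points with $|h-E_0|\le2d^2$ and $N\le S_0+\beta$ contribute. They lie in $\mathcal U$, where the flux has the bounded density $|\dot p_0|$ in the coordinates $(q_0,w)$ on $\Gamma$.

We make three replacements, each at a cost $O(\beta^3\|f\|_{C^1})$ in the inner integral. First, \eqref{eq:drift} allows us to drop $\varphi_H^{-t'}$. Second, by \eqref{eq:fate}, $\Gamma_{\rm tr}$ agrees with $\Gamma_-=\Gamma\cap\{U\le0\}$ outside the strip $|U|\le\beta^3$. This strip has measure $O(\beta^3)$, because $\partial U/\partial q_0=1+O(\gamma)$. Third, we replace $H$ by $K$. It remains to evaluate
\[
\Phi=\int_{\Gamma_-}f(K,N)\,|\ud K\wedge\Lambda| .
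\]

We adapt the use of Stokes' theorem in \cite{MacKay90}. All sets are understood to be intersected with $\mathcal U$. Consider
\[
\alpha=F(K,N)\,\Lambda,\qquad \ud\alpha=(f\,\ud K+\partial_SF\,\ud N)\wedge\Lambda .
\]
Where $\alpha\ne0$ we have $N\le S_0$ and $h\ge E_0-2d^2$. By \eqref{eq:slab}, the support of $\alpha$ in the slab is a compact subset of $\mathcal U$. Both signs enter here: the negative frequencies confine $y$, and the polyad number confines $x$.

The flow of $N$ is tangent to $\Gamma$, and $\dot p_0<0$ on $\Gamma_-$. Hence
\[
\Phi=\Big|\int_{\Gamma_-}\ud\alpha\Big|=\Big|\int_{\Gamma\cap\{U=0\}}\alpha\Big| .
\]
The piece of separatrix $\{U=0,\ V\ge0,\ p_0\le d\}$ lies in the slab, since $p_0=(U+V)/2+O(\gamma d)$. Its boundary consists of $\Gamma\cap\{U=0\}$ and $\mathcal C$. The flows of both $K$ and $N$ are tangent to it, so $\ud\alpha$ vanishes on it. A second application of Stokes' theorem gives $\Phi=\int_{\mathcal C}F(K,N)\,|\Lambda|$. Replacing $K$ by $H$ costs $O(\beta^4\|f\|_{C^1})$. This proves (iii) and completes the proof of Theorem~1.

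%%%%%%%%%%%%%%%%%%%%%%
\emph{The lifetime of the bottleneck.--}
A closed configurational bottleneck stays closed forever, because additional modes of positive frequency can only take energy away from the reaction. A closed kinetic bottleneck can open, since a mode of negative frequency can grow by giving energy to the stiff modes.

Call $\Omega$ \emph{badly approximable} if $|k\cdot\Omega|\ge\gamma_0|k|^{1-m}$ for some $\gamma_0>0$ and all $k\in\Z^m\setminus\{0\}$. An example is $\Omega_j=2^{(j-1)/m}$. Constants may now depend on $\Omega$.

\emph{Theorem 2.} There is a Hamiltonian $h$ with $n=1$ such that the following holds for every $m\ge1$ and every badly approximable $\Omega$. For each small $\eps$ there are a coupling $R$, obeying the uniform bounds above, and a trajectory that starts in $\mathcal D_0$ with $H\ge E_c(N)+c$ and makes a transition before the time $\exp(C\eps^{-1/m})$.

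So the exponent in Theorem~1(i) cannot be improved, even at a fixed distance from the threshold. The mechanism is the resonant instability of Cherry \cite{Cherry25}. Tuning to a nearby resonance was used to prove optimality for near-linear Hamiltonians in \cite{Bounemoura12}. Here we combine $m$ resonances to transfer an energy of order one.

For the proof we return to the original coordinates. Let $q\in\R$, $p\in\R/2\pi\Z$, $I=(q_1^2+p_1^2)/2$, and
\begin{equation}\label{eq:ex}
h=\frac{\sin^2p-q^2}{2}-I+\Big(\frac I2-I_0\Big)\cos^2\frac p2 .
\end{equation}
This function is proper. The origin is a kinetic saddle with $E_0=-I_0$ and $\omega_1=-1/2$, and $p_0=(1+I_0/2)^{1/4}p$. The radius $d_1$ can be taken independent of $I_0\in[0,1/10]$, and we fix $0<I_0\ll d_1^2$ in this range. On the invariant plane $q=0$, $p=\pi$ we have $h=-I$. We shall increase $I$ on this plane and then leave it at the right moment.

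The convex body $\{k\in\R^m:|k|\le1/\delta,\ |k\cdot\Omega|\le\delta^{m-1}\}$ has volume at least $c$. Its first minimum with respect to $\Z^m$ is at least $\gamma_0^{1/m}$. By Minkowski's second theorem \cite{Cassels}, the product of the volume and the $m$ successive minima is at most $2^m$. So a bounded multiple of the body contains independent integer vectors $k^{(1)},\dots,k^{(m)}$.

Let $\varpi_j$ be an integer nearest to $\Omega_j/\eps$. Put $\varpi_*=\sum_j\varpi_j$ and $l_i=k^{(i)}\cdot\varpi$. As $\delta^{m-1}/\eps=1/\delta$, all $|k^{(i)}_j|$ and $|l_i|$ are bounded by an integer $D\le C/\delta$. Define numbers $c_i$ by
\[
2\sum_ic_ik^{(i)}=\frac{(1,\dots,1)}{\varpi_*},\quad\text{so that}\quad2\sum_ic_il_i=1 .
\]
Cramer's rule gives $|c_i|\le CD^{m-1}$.

Let $\theta$ and $\vartheta_j$ be the angles belonging to $I$ and $A_j$, with $\{\theta,I\}=1$ and $\{\vartheta_j,A_j\}=1/\eps$. Set $\psi_i=2(k^{(i)}\cdot\vartheta+l_i\theta)$ and
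\[
P=-\Pi\sum_ic_i\sin\psi_i,\qquad \Pi=(IA_1\cdots A_m)^D .
\]
The function $P$ is a polynomial in $(z,x)$, because $I^D\ue^{2\mathrm il\theta}$ is one for $|l|\le D$, and likewise for each $A_j$. On a fixed bounded complex set, $P$ and its first two derivatives are at most $\ue^{C/\delta}$. Choose $\mu=\ue^{-C'/\delta}$ so that those of $\mu P$ are at most $\eps^2$. Then
\[
H=h+\eps\varpi\cdot A+\mu P
\]
has the form \eqref{eq:H}, with $R=(\varpi-\Omega/\eps)\cdot A+\mu P/\eps$ uniformly bounded. It conserves $\eps\varpi\cdot A-I$.

Consider the set where $q=0$, $p=\pi$, all $\psi_i=0$ and all $A_j=I/(\eps\varpi_*)$. There Hamilton's equations give $\dot q=\dot p=0$ and
\[
\dot\theta=-1,\quad\dot\vartheta_j=\varpi_j,\quad \dot I=\mu\Pi,\quad\dot A_j=\frac{\mu\Pi}{\eps\varpi_*},
\]
so the set is invariant. On it $\Pi\ge\ue^{-C/\delta}$ for $I\ge I_0/2$. We obtain a reference solution on which $I$ increases from $I_0/2$ at $t=0$ to $3I_0$ at a time $T\le\ue^{C/\delta}$.

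Keep the initial values of $(z,x)$, and start $s=\pi-p$ with $s=\dot s=a>0$. It obeys
\[
\ddot s=\big[\cos s+\tfrac14(I-2I_0)\big]\sin s .
\]
Fix a small $s_1\le1/2$, independent of $\eps$. While $s\le s_1$ and $I\le4I_0$ we have $s/2\le\ddot s\le2s$, and hence $1/2\le\dot s/s\le2$.

In the frame rotating with the flow of $\eps\varpi\cdot A-I$, the motion of $(z,x)$ is generated by $\mu P+\frac12I\sin^2(s/2)$. The vector field of the first term has Lipschitz constant less than $1/2$. By Gronwall's inequality, $(z,x)$ differs from the reference solution by at most
\[
C\int_0^t\ue^{(t-t')/2}s(t')^2\,\ud t'\le2Cs(t)^2 .
\]
For small $s_1$ this keeps $I<4I_0$ as long as $s\le s_1$ and $t\le T+1$. The time at which $s$ reaches $s_1$, truncated at $T+1$, is continuous in $a$. It equals $0$ for $a=s_1$ and $T+1$ for very small $a$. We choose $a$ so that it equals $T$. Then $I(T)=3I_0+O(s_1^2)$.

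If $I$ were constant afterwards, $\dot s^2/2-\mathcal V(s)$ would be conserved, where
\[
\mathcal V(s)=\tfrac12\sin^2s+(I/2-I_0)\sin^2(s/2).
\]
The only local minimum of $\mathcal V$ in $(0,2\pi)$ is $\mathcal V(\pi)=I_0/2+O(s_1^2)>\mathcal V(s_1)$. Therefore $\dot s\ge s_1/2$ until $s=2\pi-s_1$. This takes a bounded time, during which $I$ in fact changes by $O(\eps)$, so the true solution makes the same passage.

On the way $p_0$ decreases from $2d$ to $-2d$ with $|y|=O(d+\sqrt{I_0})$, which is inside $\mathcal B$. This gives a transition, also in the coordinates of the Lemma. Initially $H-E_c(N)=h-E_0+O(\delta)\ge I_0/3$. Theorem~2 follows.

%%%%%%%%%%%%%%%%%%%%%%
\emph{Example: a triatomic molecule with flexible bonds.--}
Let $\rho_1,\rho_2$ be the lengths of the mass-weighted Jacobi vectors, $\phi$ the angle between them, and $\mathbf L_1,\mathbf L_2$ their angular momenta. We replace the constraints $\rho_j=a_j$ of \cite{CW13} by a steep well,
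\begin{equation}\label{eq:mol}
H=\sum_{j=1}^2\Big(\frac{p_{\rho_j}^2}{2}+\frac{\mathbf L_j^2}{2\rho_j^2}\Big)+V_0(\rho,\cos\phi)+\frac{W(\rho)}{\eps^2}.
\end{equation}
Here $V_0$ and $W$ are analytic, and $W$ has a nondegenerate minimum $0$ at $(a_1,a_2)$, with $0<a_1<a_2$.

For $\mathcal M$ we take $T^*(S^2\times S^2)$, reduced by rotations at total angular momentum $J\ne0$. A nontrivial rotation fixes a point of $T^*(S^2\times S^2)$ only if both momenta vanish there. So $\mathcal M$ is an analytic manifold of dimension four, with the collinear shapes included. The frozen Hamiltonian
\[
h=\frac{\mathbf L_1^2}{2a_1^2}+\frac{\mathbf L_2^2}{2a_2^2}+V_0(a_1,a_2,\cos\phi)
\]
is proper on $\mathcal M$.

Suppose that the frozen potential has a barrier at $\phi=\pi/2$, with second derivative $V_0''<0$ in $\phi$. The maximum of $V_{\rm eff}$ over $\mathbf J$ is $V_0+J^2/(2M_1)$. Here the smallest principal moment $M_1$ solves $(M_1-a_1^2)(M_1-a_2^2)=a_1^2a_2^2\cos^2\phi$, so
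\[
M_1=a_1^2-\frac{a_1^2a_2^2}{a_2^2-a_1^2}\cos^2\phi+O(\cos^4\phi).
\]
By the criterion following \eqref{eq:index}, rotation about this axis at $\phi=\pi/2$ is a kinetic saddle exactly when
\begin{equation}\label{eq:J}
0<J^2<|V_0''|\,\frac{a_1^2(a_2^2-a_1^2)}{a_2^2}.
\end{equation}
This makes precise the restriction to moderate coupling in \cite{CW13}.

Let $\Omega_j^2$ and $\mathbf e_j$ be the eigenvalues and orthonormal eigenvectors of the Hessian of $W$ at its minimum. After rescaling $W$ and $\eps$ we may assume $\Omega_j\ge1$. The substitution
\[
\rho=(a_1,a_2)+\eps\sum_j\frac{\xi_j}{\sqrt{\Omega_j}}\,\mathbf e_j,\qquad p_\rho=\sum_j\sqrt{\Omega_j}\,\eta_j\,\mathbf e_j
\]
turns \eqref{eq:mol} into \eqref{eq:H} with $n=1$ and $m=2$. Throughout the range \eqref{eq:J}, Theorem~1 therefore holds for the molecule with all four degrees of freedom, with $\beta=\exp(-c/\sqrt\eps)$. The time interval allows for exponentially many returns to the barrier and passages through collinear shapes.

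Usually the stretching energy need not be small. Up to $O(\eps)$, the coupling $R$ is the sum of a linear and a cubic form in $\xi$. Their averages vanish unless $\nu_2/\nu_1$ is $2$ or $1/2$. Hence $Z=O(\delta)$ whenever $\Omega_2/\Omega_1\notin\{2,1/2\}$. The smallness of $S_0$ was used only in \eqref{eq:lip}. Away from this Fermi resonance, parts (ii) and (iii) thus hold for any fixed $S_0$, with $b\ge2S_0$.

%%%%%%%%%%%%%%%%%%%%%%
\emph{More generally: soft modes and varying frequencies.--}
Our results assume that the positive frequencies are large and, to leading order, independent of the slow motion. If their ratios vary along the bending path, trajectories pass through resonances, and the Lemma does not apply. The same is true of molecules with several soft internal coordinates, for which \eqref{eq:index} leaves positive frequencies in the slow system. Moreover, Theorem~2 establishes optimality in the class \eqref{eq:H}, and \eqref{eq:ex} is not a molecular Hamiltonian. The lifetime of the bottleneck for a given molecular potential remains to be determined.

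\end{document}
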